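\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of norm rigidity for elementary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$, and let $A$ be a commutative ring whose proper quotients are all finite.
Polterovich, Shalom and Shem-Tov proved that if $\E_n(A)$ is boundedly generated by elementary
matrices, then each of its non-discrete conjugation-invariant norms has a profinite completion.
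They also proved that this property passes from $\E_n(A)$ to its finite-index subgroups.
We give a short proof of both statements, based on a single commutator identity.
It needs no stable range condition, no analysis of norms on $A^2$, and no auxiliary weak form
of the dichotomy.
\end{abstract}

\section{Introduction}
The group $\SL_n(\Z)$ carries two evident kinds of bi-invariant metrics: the discrete ones, and those
pulled back from a compact group such as $\SL_n(\Z_p)$. Polterovich, Shalom and Shem-Tov \cite{PSS}
discovered that for $n\ge3$ there are no others. Their theorem, which they compare with Ostrowski's
classification of absolute values, holds over a large class of rings, and for $\SL_n(\Z)$ it
strengthens the normal subgroup theorem of Margulis. The aim of this note is to give it a short,
self-contained proof.

\paragraph{Norms and the dichotomy property.}
By a \emph{norm} on a group $G$ we mean a function $\norm{\cdot}:G\to[0,\infty)$ which vanishes exactly
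at the identity and satisfies
$$
\norm{g^{-1}}=\norm{g},\qquad \norm{gh}\le\norm{g}+\norm{h},\qquad \norm{hgh^{-1}}=\norm{g}
$$
for all $g,h\in G$. The metric $\norm{g^{-1}h}$ is then bi-invariant, so its completion is a topological
group. The norm is \emph{discrete} if it is bounded away from zero outside the identity. It is
\emph{precompact} if the metric is totally bounded, that is, if the completion is compact.

\begin{defin}[\cite{PSS}]
A group has the \emph{dichotomy property} if all of its non-discrete norms are precompact, and
the \emph{strong dichotomy property} if all of them have profinite completions.
\end{defin}

\paragraph{The main result.}
Let $A$ be a commutative ring with unit. For $i\ne j$ and $a\in A$, the \emph{elementary matrix}
$t_{ij}(a)$ is obtained from the identity matrix $I$ by placing $a$ in position $(i,j)$. These matrices
generate a subgroup $\E_n(A)$ of $\SL_n(A)$. It has \emph{bounded elementary generation} if, for some
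fixed $m$, each of its elements is a product of $m$ elementary matrices. By Carter and Keller
\cite{CK}, this holds for the ring of integers of any number field when $n\ge3$.

\begin{thm}[{\cite[Theorem 1.8]{PSS}}]\label{main}
Let $n\ge3$, and suppose that $A/\mathfrak q$ is finite for every non-zero ideal $\mathfrak q$ of $A$.
\begin{enumerate}[(i)]
\item Bounded elementary generation of $\E_n(A)$ implies the strong dichotomy property for $\E_n(A)$.
\item Each of the dichotomy property and the strong dichotomy property passes from $\E_n(A)$ to all of
its finite-index subgroups.
\end{enumerate}
\end{thm}

Both parts come from one observation (Proposition \ref{small}). Given a non-discrete norm on a
finite-index subgroup $H$, every ball about the identity contains all the elementary matrices with
parameter in some non-zero ideal, \emph{together with all their conjugates under the whole of}
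$\E_n(A)$. The conjugates cost almost nothing: each coset of $H$ yields an ideal, and finitely many
non-zero ideals of a domain have a non-zero product. Part (i) follows by reducing parameters modulo
this ideal. Part (ii) follows by taking the supremum of the norm over conjugacy classes of $\E_n(A)$.

\paragraph{Relation to earlier work.}
The only earlier proof of Theorem \ref{main} that we know is the original one, which rests on three
pieces of preparation. First, under a stable range condition, a non-central matrix is reduced to an
elementary one in four stages, with several case distinctions \cite[Appendix A]{PSS}. Second, invariant
norms on subgroups of $A^2$ are studied in order to pass from one small elementary matrix to an ideal
of them \cite[Section 2.1]{PSS}. Third, for part (ii), strongly non-discrete norms and a weak
dichotomy property are introduced, and the latter is compared with the dichotomy property
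\cite[Sections 2.2 and 2.3]{PSS}. Proposition \ref{small} replaces all three. Trost \cite{Tr} has
extended the theorem to $n=2$ for rings with many units. He uses the units to obtain an ideal of small
elementary matrices directly, and follows \cite{PSS} for the rest, including the finite-index step.

Several ingredients below are borrowed. The commutator identity is a variant of Preusser's reverse
decomposition of unipotents \cite[Section 5]{Pr}, which builds on Stepanov and Vavilov \cite{SV} and
writes an elementary matrix as a product of eight $\E_n(A)$-conjugates of a given matrix and its inverse.
We need the conjugating matrices to lie in a prescribed finite-index subgroup. Relative versions of this
kind were given by Vavilov \cite{Va} for $n\ge4$, and related commutators were applied to word norms by
K\k{e}dra, Libman and Martin \cite[Section 6]{KLM}. The use of the Peter--Weyl theorem in part (i) is
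taken from \cite{PSS}, where it is credited to de Cornulier. The norm $\nu$ in part (ii) is a variant
of the averaged and extended norm in the proof of \cite[Theorem 2.10]{PSS}. The difference is that
here we see directly that it is non-discrete.

The proof of Theorem \ref{main} quotes only the following textbook facts.
\begin{itemize}
\item The continuous homomorphisms from a compact Hausdorff group to the unitary groups $\U(d)$ separate
its points (Peter--Weyl).
\item Some neighborhood of $I$ in $\U(d)$ contains no non-trivial subgroup.
\item Products of profinite groups, their closed subgroups, and their quotients by closed normal
subgroups are profinite.
\end{itemize}

\paragraph{Plan of the paper.}
Section \ref{abstract} contains the proof of Theorem \ref{main}, except for one matrix computation,
which is carried out in Appendix \ref{app}. Section \ref{compact} derives the companion theorem of
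\cite{PSS} for compact rings, and is not needed for the main result.

\section{Norm rigidity for elementary groups}\label{abstract}
Let $A$ and $n$ be as in Theorem \ref{main}, and put $G=\E_n(A)$. All norms on a finite group are
discrete, so we assume from now on that $A$ is infinite. Then $A$ is an integral domain. Indeed, if
$ab=0$ with $a,b\ne0$, then $aA$ is both a quotient of the finite group $A/bA$ and of finite index in
$A$, which is impossible.

\subsection{Preparations -- small elementary matrices}
We write $[x,y]=xyx^{-1}y^{-1}$. For $c\in A$ set
$$
X(c)=\{x\,t_{12}(ca)\,x^{-1}\mid x\in G,\ a\in A\}.
$$
This set is invariant under conjugation in $G$, and is a union of subgroups. The matrix
$t_{ij}(1)t_{ji}(-1)t_{ij}(1)$ interchanges the $i$th and $j$th basis vectors up to sign. Hence the
subgroups $t_{ij}(cA)$, $i\ne j$, are conjugate to one another in $G$, and all of them lie in $X(c)$.

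The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{eight}
Let $0\ne q\in A$, and let $\Gamma$ be a subgroup of $\SL_n(A)$ containing $t_{ij}(qA)$ for all $i\ne j$.
For every non-scalar $g\in\Gamma$ there is $0\ne c\in A$ such that each element of $t_{12}(cA)$ is a
product of eight $\Gamma$-conjugates of $g^{\pm1}$.
\end{lem}

\begin{prop}\label{small}
Let $\norm{\cdot}$ be a non-discrete norm on a finite-index subgroup $H$ of $G$. For every $\epsilon>0$
there is $0\ne c\in A$ such that
$$
X(c)\subset\{h\in H\mid \norm{h}<\epsilon\}.
$$
\end{prop}

\begin{proof}
Let $N\subset H$ be a normal subgroup of finite index in $G$. As $A$ is infinite, $t_{12}(q)\in N$ for
some $q\ne0$. Then $t_{13}(qa)=[t_{12}(q),t_{23}(a)]\in N$ for all $a\in A$, so $N$ contains every
$t_{ij}(qA)$.

Every ball in $H$ is infinite, whereas $\SL_n(A)$ contains at most $n$ scalar matrices. So we can choose a
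non-scalar $g\in H$ with $\norm{g}<\epsilon/8$.

Write $G=Hx_1\cup\dots\cup Hx_k$. For each $s$, apply Lemma \ref{eight} to the element $x_s^{-1}gx_s$ of
the group $x_s^{-1}Hx_s\supset N$, and conjugate back by $x_s$. This gives $c_s\ne0$ such that each
element of $x_s\,t_{12}(c_sA)\,x_s^{-1}$ is a product of eight $H$-conjugates of $g^{\pm1}$. The same
then holds with $x_s$ replaced by any element of $Hx_s$. Put $c=c_1\cdots c_k\ne0$. Since
$cA\subset c_sA$ for all $s$, every element of $X(c)$ lies in $H$ and has norm at most
$8\norm{g}<\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
Suppose that each element of $G$ is a product of $m$ elementary matrices. Given $c\ne0$, choose
representatives for the finite ring $A/cA$, and let $Y_c$ be the finite set of elementary matrices whose
parameter is one of them. Every elementary matrix lies in $Y_cX(c)$, and $X(c)Y_c=Y_cX(c)$ because $X(c)$
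is invariant under conjugation. Therefore
\begin{equation}\label{net}
G=(Y_cX(c))^m=Y_c^m\,X(c)^m.
\end{equation}

Let $\norm{\cdot}$ be a non-discrete norm on $G$, with completion $K$. Given $\epsilon>0$, take $c$ from
Proposition \ref{small} with $H=G$. By \eqref{net}, every element of $G$ is within distance $m\epsilon$
of the finite set $Y_c^m$. Thus $K$ is compact.

Let $\pi:K\to\U(d)$ be a continuous homomorphism, and let $V$ be a neighborhood of $I$ in $\U(d)$
containing no non-trivial subgroup. By continuity and Proposition \ref{small}, $\pi(X(c))\subset V$ for
some $c\ne0$. As $X(c)$ is a union of subgroups, $\pi(X(c))=\{I\}$. By \eqref{net} the group $\pi(G)$ is
finite, and by density so is $\pi(K)$. The Peter--Weyl theorem now embeds $K$ as a closed subgroup in a
product of finite groups, so $K$ is profinite. \qed

\subsection{Proof of Theorem \ref{main} (ii)}
Let $\norm{\cdot}$ be a non-discrete norm on a finite-index subgroup $H$ of $G$. For $g\in G$ put
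\begin{equation}\label{nu}
\ell(g)=\begin{cases}\min(\norm{g},1)&g\in H,\\ 1&g\notin H,\end{cases}
\qquad\qquad
\nu(g)=\sup_{x\in G}\ell(xgx^{-1}).
\end{equation}
The inequality $\ell(gh)\le\ell(g)+\ell(h)$ is clear when $g,h\in H$, and otherwise it holds because the
right-hand side is at least $1$. Also, $\ell$ is symmetric and vanishes only at $I$. Hence $\nu$ is a norm
on $G$. It is non-discrete, since for every $\epsilon>0$ Proposition \ref{small} gives $c\ne0$ with
$\nu(t_{12}(c))\le\epsilon$.

Suppose that $G$ has the dichotomy property (resp.\ the strong dichotomy property). Then the completion
of $(G,\nu)$ is compact (resp.\ profinite), and so is the closure $\overline H$ of $H$ in it. For $h\in H$
with $\nu(h)<1$ we have $\norm{h}\le\nu(h)$. The identity map of $H$ therefore extends to a continuous
homomorphism from $\overline H$ to the completion $L$ of $(H,\norm{\cdot})$. Its image is compact and
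dense, hence equal to $L$. Thus $L$ is the quotient of $\overline H$ by a closed normal subgroup, and is
compact (resp.\ profinite). \qed

\begin{rem}
Once $A$ is known to be a domain, the finiteness of its quotients is used only in \eqref{net}.
So part (ii) holds over every integral domain.
\end{rem}

\section{Norm rigidity over compact rings}\label{compact}
The three preparatory results of \cite{PSS} serve there for a second theorem. It too follows from
Proposition \ref{small}.

\begin{cor}[{\cite[Theorem 1.12]{PSS}}]
Let $A$ and $n$ be as in Theorem \ref{main}, and suppose that $A$ is a compact metrizable ring. Then every
non-discrete norm on a finite-index subgroup $H$ of $\SL_n(A)$ induces the standard topology, namely the
one inherited from $A^{n\times n}$.
\end{cor}

\begin{proof}
As in \cite{PSS}, we quote from \cite{Sh} that over a compact ring every element of $\SL_n(A)$ is a
product of a fixed number $m$ of elementary matrices. In particular $\SL_n(A)=G$. Define $\nu$ by
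\eqref{nu}. Each non-zero ideal $cA$ is compact and of finite index, hence open. So by Proposition
\ref{small} the homomorphisms $t_{ij}:A\to(G,\nu)$ are continuous.

Multiplication of $m$ elementary matrices maps a finite disjoint union of copies of $A^m$ onto $G$. This
map is continuous for $\nu$, and by compactness it is a quotient map for the standard topology. Hence the
identity $G\to(G,\nu)$ is continuous. The subgroup $H$ contains $\{\nu<1\}$, so it is open, and therefore
compact, in the standard topology. The continuous bijection $H\to(H,\norm{\cdot})$ is then a
homeomorphism.
\end{proof}

\appendix
\section{An elementary matrix from three commutators}\label{app}
We prove Lemma \ref{eight}, using only that $A$ is an infinite integral domain and $n\ge3$. Let
$e_1,\dots,e_n$ be the standard column vectors.

\paragraph{Step 1. We may assume that $g_{21}\ne0$.}
It suffices to find a $\Gamma$-conjugate of $g$ with this property. Suppose that $h_{21}=0$ for every
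$\Gamma$-conjugate $h$ of $g$. For $k\ge3$, the $(2,1)$-entry of $t_{2k}(q)\,h\,t_{2k}(-q)$ is
$h_{21}+qh_{k1}$, so $h_{k1}=0$ too. Thus $e_1$ is an eigenvector of every such $h$, which means that the
orbit $\Gamma e_1$ consists of eigenvectors of $g$. For each $j\ge2$, this orbit contains the vectors
$e_1+qae_j$, $a\in A$. Over the fraction field of $A$ they give infinitely many eigenlines in the plane
spanned by $e_1$ and $e_j$. So $g$ acts on each of these planes as the scalar $g_{11}$, contrary to the
assumption that $g$ is non-scalar.

\paragraph{Step 2. The identity.}
For a row $w$ with first entry $0$, put
$$
T(w)=I+e_1w=t_{12}(w_2)\cdots t_{1n}(w_n).
$$
Then $T(w)T(w')=T(w+w')$, and
\begin{equation}\label{comm}
[y,T(w)]=T(wy^{-1}-w)\qquad\text{whenever } y\in\SL_n(A),\ ye_1=e_1.
\end{equation}
Let $u=ge_1$ be the first column of $g$, and consider the rows
$$
r=q\,(0,\,-g_{31},\,g_{21},\,0,\dots,0),\qquad v=rg.
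$$
The row $r$ is chosen so that $re_1=ru=0$. Hence $v$ has first entry $ru=0$. Its other entries lie in
$qA$, so $T(v)\in\Gamma$. The first commutator is
$$
\sigma_1=[g,T(v)]=(I+ur)\,T(-v).
$$
It fixes $e_1$, and $\sigma_1^{-1}=T(v)(I-ur)$.

Given $a\in A$, take $w=(0,qa,0,\dots,0)$. Since $wT(v)=w$ and $wu=qag_{21}$, formula \eqref{comm} gives
$$
\sigma_2=[\sigma_1,t_{12}(qa)]=T(-qag_{21}\,r).
$$
The row $-qag_{21}r$ has third entry $-q^2g_{21}^2a$. Multiplying a row on the right by $t_{32}(q)^{-1}$
subtracts $q$ times its third entry from its second. So \eqref{comm} with $y=t_{32}(q)$ gives
$$
\sigma_3=[t_{32}(q),\sigma_2]=t_{12}(q^3g_{21}^2\,a).
$$

If $\sigma$ is a product of $k$ $\Gamma$-conjugates of $g^{\pm1}$, then its commutator with an element of
$\Gamma$, in either order, is a product of $2k$ of them. Hence $\sigma_3$ is a product of eight, and the
lemma holds with $c=q^3g_{21}^2\ne0$. \qed

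\end{document}
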